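# The quantum MacMahon Master Theorem by adding each column to the next

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the identity Ferm × Bos = 1 in the right quantum algebra. We take one determinant, add each column to the next, make one substitution, and read off one coefficient. The proof is a finite polynomial computation, valid over any ring, and it needs no theory of quantum determinants. A rescaling then gives the one-parameter and multiparameter versions.

## 1. The theorem

Let $R$ be an associative ring with $1$. An $r\times r$ matrix $A=(a_{ij})$ over $R$ is *right-quantum* if, for all $i\ne j$ and all $k,l$,

$$
a_{ik}a_{jk}=a_{jk}a_{ik},\qquad
a_{ik}a_{jl}+a_{il}a_{jk}=a_{jk}a_{il}+a_{jl}a_{ik}. \tag{1}
$$

Determinants are column determinants:

$$
\det(b_{ij})_{1\le i,j\le s}=\sum_{\sigma\in \mathfrak S_s}\operatorname{sgn}(\sigma)\,b_{\sigma(1),1}\cdots b_{\sigma(s),s}.
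$$

For $J\subseteq\{1,\dots,r\}$, let $A_J$ be the principal submatrix on $J$, with $\det A_\varnothing=1$. Let $e_J\in\mathbb N^r$ be the indicator vector of $J$, and put $e=(1,\dots,1)$. For $m\in\mathbb N^r$, put

$$
G(m)=\sum_w a_{\bar w_1w_1}a_{\bar w_2w_2}\cdots a_{\bar w_\ell w_\ell}. \tag{2}
$$

Here $w=w_1\cdots w_\ell$ runs over the words containing each letter $i$ exactly $m_i$ times, and $\bar w$ is the nondecreasing rearrangement of $w$. In particular, $G(0)=1$.

The *right quantum algebra* of Foata and Han [FH1] is generated over $\mathbb Z$ by the biletters $a_{ij}=\binom ij$, subject to (1), which are their relations (R1) and (R2). Their Fermion and Boson are

$$
\mathrm{Ferm}=\sum_J(-1)^{|J|}\det A_J,\qquad \mathrm{Bos}=\sum_{m\in\mathbb N^r}G(m).
$$

As usual, identities between formal series are read degree by degree.

**Theorem** (Garoufalidis–Lê–Zeilberger). *Let $A$ be a right-quantum matrix over any ring. For every nonzero $m\in\mathbb N^r$,*

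$$
\sum_{J\subseteq\{i\,:\,m_i>0\}}(-1)^{|J|}\det A_J\;G(m-e_J)=0. \tag{3}
$$

*Consequently, $\mathrm{Ferm}\times\mathrm{Bos}=1$ in the right quantum algebra.*

The last assertion is Theorem 1 of [FH1]. To deduce it, group the terms $(-1)^{|J|}\det A_J\,G(n)$ of $\mathrm{Ferm}\times\mathrm{Bos}$ according to $m=n+e_J$. The group with $m=0$ is $1$, and every other group is the left side of (3). Since Ferm has constant term $1$, it is invertible, so $\mathrm{Bos}\times\mathrm{Ferm}=1$ as well.

## 2. Earlier proofs, and what is new

The commutative case is due to MacMahon [M]. The earlier proofs of the quantum theorem known to me use the following tools.

| Proof | Main tools |
|---|---|
| Garoufalidis–Lê–Zeilberger [GLZ] | A right-quantum matrix of difference operators; column interchange; elimination by cofactors; inclusion–exclusion and induction on $r$ |
| Foata–Han [FH1] | Column interchange; cofactor expansion; a product of geometric series; a calculus of "real" and "imaginary" parts; induction on $r$ |
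| Hai–Lorenz [HL] | Exactness of the Koszul complex; its comodule structure; computation of characters |
| Konvalinka–Pak [KP] | A bijection on step sequences, carried out by simultaneous switches; a right-quantum inverse-matrix formula |
| Molev–Ragoucy [MR] | Invariance and recursion identities for symmetrizers and antisymmetrizers; a telescoping sum of traces; identification of the traces with Ferm and Bos |
| Han [H] | A right-quantum matrix-tree theorem, proved using column interchange and a path expansion; projection onto balanced terms |

I regard [FH1] and [MR] as the simplest of these. The proof in [MR] divides by factorials, so it needs a further argument to give the identity over $\mathbb Z$.

**What is new is the proof in Section 3.** It makes two simplifications.

1. **No columns are interchanged.** Each proof above uses, in some form, the antisymmetry of a right-quantum determinant in its columns. We avoid this by forming partial sums of columns from left to right, so that a column is only ever added to its neighbour. The relations (1) are then used just once, to say that $r$ linear forms commute.

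2. **The theorem is a single coefficient of the resulting polynomial identity.** There are no inverses, infinite series, traces or cofactor formulas, and no induction on the size of the matrix.

Several ingredients come from earlier work.

- Producing row sums in the last column is the idea of [FH1].
- Our matrix $M$ is a polynomial counterpart of the operator matrix in [GLZ], whose method comes from [Z]. When all $m_i>0$, equation (3) appears in [GLZ] as a recurrence.
- Substitution on the right is the familiar device from the proof of the Cayley–Hamilton theorem. See [CF, §5.1] for right-quantum matrices.
- For $m=e$ and $x_1=\dots=x_r=1$, identity (6) below is the case with no roots of Han's matrix-tree theorem [H, Theorem 2.2]. Our argument shows that this case has a direct proof, and that it alone suffices once the weights $x_j$ are inserted.

No result from these papers is assumed.

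## 3. Proof of the theorem

Only entries $a_{ij}$ with $m_i,m_j>0$ occur in (3). After deleting the other rows and columns, we may assume that every $m_i\ge1$.

Adjoin central indeterminates $x_1,\dots,x_r,t_1,\dots,t_r$ to $R$, and put

$$
y_i=\sum_{j=1}^r a_{ij}x_j,\qquad M=(\delta_{ij}t_i-a_{ij}x_j)_{1\le i,j\le r}.
$$

Comparing the coefficients of $x_k^2$ and $x_kx_l$ shows that (1) says exactly that $y_iy_j=y_jy_i$. Write $y^n=y_1^{n_1}\cdots y_r^{n_r}$, and similarly $x^n$ and $t^n$. By (2), $G(n)$ is the coefficient of $x^n$ in $y^n$.

**Step 1: multiply out.** In each term of $\det M$, choose $-a_{ij}x_j$ in the columns $j\in J$ and $\delta_{ij}t_i$ in the others. Only permutations fixing every index outside $J$ contribute, so

$$
\det M=\sum_J(-1)^{|J|}\det A_J\;x^{e_J}\,t^{e-e_J}. \tag{4}
$$

**Step 2: add each column to the next.** Let $c_k$ be the sum of the first $k$ columns of $M$. The entries of $c_r$ are the elements $t_i-y_i$, which commute with one another. So do the entries of each $c_k$, since $c_k$ is obtained from $c_r$ by setting $x_j=t_j=0$ for $j>k$.

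A determinant with two *adjacent* columns equal to $c_k$ is therefore zero. Indeed, pair the permutations that differ by an exchange in those two positions. Each pair contributes $\pm P(uv-vu)Q=0$, where $u,v$ are entries of $c_k$.

Hence, by distributivity, adding a column $c_k$ to its right-hand neighbour does not change a determinant. Doing this for $k=1,\dots,r-1$ in turn gives

$$
\det M=\det(c_1,\dots,c_r)=\sum_{i=1}^r f_i\,(t_i-y_i) \tag{5}
$$

for some $f_i\in R[x,t]$, because each term of $\det(c_1,\dots,c_r)$ ends with an entry of $c_r$.

**Step 3: substitute on the right.** Define an additive map $E:R[x,t]\to R[x]$ by

$$
E(p\,t^n)=p\,y^n\,y^{m-e}\qquad(p\in R[x]).
$$

Since the $y_i$ commute,

$$
E\bigl(p\,t^n(t_i-y_i)\bigr)=E(p\,t^nt_i)-E(p\,y_i\,t^n)=p\,(y^ny_i-y_iy^n)\,y^{m-e}=0.
$$

Thus $E(\det M)=0$ by (5). By (4), this says

$$
\sum_J(-1)^{|J|}\det A_J\;x^{e_J}\,y^{m-e_J}=0. \tag{6}
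$$

Taking the coefficient of $x^m$ in (6) gives (3). ∎

## 4. The versions with parameters

The theorem of [FH1] is now proved. For completeness, we deduce the $q$-version [GLZ, Theorem 1] and its multiparameter extension [KP, Theorem 1.2]. The rescaling below is a concrete form of the "$1=q$" principle of Foata and Han [FH2].

Let $q_{ij}$, for $i<j$, be central units of $R$. In place of (1), suppose that for $i<j$,

$$
\begin{aligned}
a_{jk}a_{ik}&=q_{ij}\,a_{ik}a_{jk}&&\text{for all }k,\\
a_{jk}a_{il}+q_{kl}\,a_{jl}a_{ik}&=q_{ij}\,(a_{ik}a_{jl}+q_{kl}\,a_{il}a_{jk})&&\text{for }k<l.
\end{aligned}\tag{7}
$$

The setting of [GLZ] is the case where all $q_{ij}=q$.

For a word $w$, let $q(w)$ be the product of $q_{w_\beta w_\alpha}$ over all $\alpha<\beta$ with $w_\alpha>w_\beta$. Let $G_q(m)$ be the sum (2) with the term of $w$ multiplied by $q(w)$. Equivalently, $G_q(m)$ is the coefficient of $z^m$ in the ordered product $\prod_i(\sum_j a_{ij}z_j)^{m_i}$, where the $z_i$ commute with $R$ and $z_jz_i=q_{ij}z_iz_j$ for $i<j$.

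For $J=\{j_1<\dots<j_s\}$, put

$$
{\det}_q A_J=\sum_w\operatorname{sgn}(w)\,q(w)^{-1}a_{w_1j_1}\cdots a_{w_sj_s},
$$

where $w$ runs over the orderings of $J$.

**Corollary.** *Under (7), identity (3) holds with $\det_q$ and $G_q$ in place of $\det$ and $G$. Hence, as formal series in the $a_{ij}$,*

$$
\Bigl(\sum_J(-1)^{|J|}{\det}_qA_J\Bigr)\Bigl(\sum_mG_q(m)\Bigr)=1.
$$

*Proof.* Form the skew polynomial ring over $R$ in variables $u_1,\dots,u_r,z_1,\dots,z_r$. All the variables commute with $R$, every $u_i$ commutes with every $z_j$, and

$$
u_ju_i=q_{ij}^{-1}u_iu_j,\qquad z_jz_i=q_{ij}z_iz_j\qquad(i<j).
$$

The ordered monomials $u^nz^p$ form an $R$-basis. The elements $d_i=u_iz_i$ commute with one another and with $R$, and $d^n=u^nz^n$.

Put $b_{ij}=u_ia_{ij}z_j$. Multiplying the two lines of (7) by $u_ju_iz_k^2$ and $u_ju_iz_kz_l$, respectively, gives the relations (1) for $B=(b_{ij})$. So $B$ is right-quantum.

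Let $G_B$ denote the sum (2) for $B$. Sorting the $u$'s and the $z$'s gives

$$
\det B_J=({\det}_qA_J)\,d^{e_J},\qquad G_B(n)=G_q(n)\,d^n.
$$

Identity (3) for $B$ therefore reads

$$
\Bigl(\sum_{J\subseteq\{i\,:\,m_i>0\}}(-1)^{|J|}\,{\det}_qA_J\;G_q(m-e_J)\Bigr)\,u^mz^m=0.
$$

Since $u^mz^m$ is a basis element, its coefficient vanishes. ∎
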